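# Quotients without Groupoids

Claude

*Autonomous unpublished manuscript*

## §1 Introduction and Statement of Results

Keel and Mori proved that a flat groupoid with finite stabilizer has a uniform geometric and uniform categorical quotient [KeelMori97, 1.1]. We show that the groupoid structure can be dropped, and that flatness is needed only at points of characteristic zero. As in their paper, $X$ is an algebraic space of finite type over a locally Noetherian scheme $L$. Terminology is fixed in (1.5)–(1.7).

**1.1 Theorem.** *Let $j:R\to X\times X$ be a pre-equivalence relation whose projections are universally open and whose stabilizer $j^{-1}(\Delta_X)\to X$ is universally closed. Assume that the projections $R_{\mathbb Q}\rightrightarrows X_{\mathbb Q}$ are flat. Then there is an algebraic space $Y$ which is a uniform geometric and uniform categorical quotient. It is of finite type if $R$ is flat or $X$ is reduced, and it is separated if $j$ is universally closed.*

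In positive characteristic the flatness assumption is empty. In characteristic zero it cannot be removed, even for an equivalence relation on $\mathbb A^3$ (9.1).

Since no composition law is required, the theorem applies to higher stacks.

**1.2 Corollary.** *Let $\mathcal X$ be an Artin $n$-stack of finite type over $L$, for any $n$, whose inertia $I_{\mathcal X}\to\mathcal X$ is universally closed. Then $\mathcal X$ has a coarse moduli space $\pi:\mathcal X\to Y$ of finite type, compatible with flat base change. The map $\pi$ is a universal homeomorphism and $\pi_*\mathcal O_{\mathcal X}=\mathcal O_Y$. If the diagonal of $\mathcal X$ is universally closed, then $Y$ is separated.*

One cannot reduce this to $n=1$ by truncation (9.4). We deduce (1.1) from a description of all geometric quotients, in which stabilizers do not appear.

**1.3 Theorem.** *Let $R$ be an open relation on $X$ such that $R_{\mathbb Q}$ is a flat pre-equivalence relation. Sending $Y$ to the schematic image of $R$ in $X\times_YX$ gives a bijection between geometric quotients of $R$, up to isomorphism, and orbit relations of $R$ satisfying condition* (A) *of (1.7).*

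**1.4 Corollary.** *If $X_{\mathbb Q}=\emptyset$, an open relation on $X$ has a separated geometric quotient if and only if its image in $X\times X$ is closed.*

Conrad [Conrad05] and Rydh [Rydh13] removed the Noetherian hypotheses from the theorem of Keel and Mori; we keep them. Moduli spaces for stacks with positive-dimensional stabilizers are constructed in [Iwanari10] and [AHLH23]. All these existence theorems concern flat groupoids. Without flatness, the closest results are for finite set-theoretic equivalence relations. Kollár showed that these have quotients in characteristic $p$ [Kollár12, Theorem 6]. Witaszek reduced their existence over an excellent base to characteristic zero [Witaszek22, 1.4].

**1.5 Definitions.** Products are over $L$, and the subscript $\mathbb Q$ denotes base change to $\mathbb Q$. The space $X$ and its quotients are quasi-separated. A geometric point has values in an arbitrary algebraically closed field.

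A **relation** is a map $j=(t,s):R\to X\times X$, where $R$ is an algebraic space, or more generally an Artin $n$-stack [Toën11], of finite type. (For stacks this includes quasi-compactness of all iterated diagonals.) We write a point $r$ of $R$ as an arrow $s(r)\to t(r)$. The relation is

- **open** if $s,t$ are universally open and the image of $j$ is an equivalence relation on geometric points;
- **flat** if $s,t$ are flat;
- a **pre-equivalence relation** if the image of $j$, as an fppf sheaf, is an equivalence relation.

The last condition is weaker than that of [KeelMori97, 1.5]. For $W\to X$ we put $R|_W=R\times_{X\times X}(W\times W)$. Replacing $R$ by a smooth atlas affects neither these three properties nor the quotients below. Stacks are allowed only so that the hypothesis on the stabilizer covers (1.2).

**1.6 Definition.** An invariant map $q:X\to Y$ is a **geometric quotient** if it is universally submersive, its geometric fibers are the equivalence classes, and $\mathcal O_Y=(q_*\mathcal O_X)^R$ in the étale topology. Following [Rydh13], where the term is "strongly geometric", we call it **strong** if $R\to X\times_YX$ is also universally submersive. A quotient is **categorical** if it is universal for invariant maps to algebraic spaces. **Uniform** means stable under flat base change on $Y$.

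**1.7 Definition.** An **orbit relation** of $R$ is a monomorphism $E\to X\times X$ of finite type such that $j$ factors through a surjective, schematically dominant map $R\to E$, and $E(T)$ is an equivalence relation for every reduced scheme $T$. We consider the following Artinian condition on $E$.

> (A) Let $T$ be an Artinian $\mathbb Q$-scheme, essentially of finite type over $L$, and let $T\to X$ be a map under which only finitely many geometric points of $T$ land in any one class. Then $\mathcal O(T)$ is integral over its subring of $E|_T$-invariants.

The proof runs as follows. In §2 we use the hypothesis on the stabilizer to construct an orbit relation. In §3 we produce invariants of finite relations from Artinian data. In §4 we adapt the slicing and splitting of Keel and Mori to open relations. Local quotients are built in §5 and glued in §6, which proves (1.3).

It then remains to verify (A). For a groupoid one would use norms. These need not be invariant for a pre-equivalence relation, since the fibers of $s$ over equivalent points need not be isomorphic. In §7 we replace them by barycenters of orbit closures in affine bundles. The proof ends in §8, and §9 examines the hypotheses.

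## §2 Orbit Relations

**2.1 Lemma.** *A strong quotient $q:X\to Y$ of an open relation is a uniform geometric and uniform categorical quotient. If $j$ is universally closed, then $Y$ is separated.*

*Proof.* Being a strong quotient is preserved by flat base change. Saturations of open sets are open, also after base change, so $q$ is universally open.

Let $f:X\to Z$ be invariant. Then $j$ factors through the equivalence relation $X\times_{Y\times Z}X\subset X\times_YX$, so $q$ is a strong quotient of that relation too. By [Rydh13, 3.16], a universally open strong quotient of any groupoid, flat or not, is categorical. Hence $f$ factors uniquely through $q$. The same argument applies after flat base change.

If $j$ is universally closed, so is $X\times_YX\to X\times X$. This is the pullback of $\Delta_Y$ by the universal submersion $q\times q$. Thus $\Delta_Y$ is universally closed, hence a closed immersion. ∎

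So strong quotients are unique and can be glued. From now on $L=\operatorname{Spec}\Lambda$ is affine.

**2.2 Remark.** Let $E$ be an orbit relation of an open relation $R$. Then $E$ is open, and $R$ and $E$ have the same invariant functions, also after flat base change. Thus a strong quotient $Y$ of $E$ is a geometric quotient of $R$. It is strong for $R$ when $R\to E$ is universally submersive. The monomorphism $E\to X\times_YX$ is a universal homeomorphism of finite type, so it is a surjective closed immersion.

**2.3 Valuation rings.** We freely enlarge valuation rings by injective local homomorphisms, and in particular take their fraction fields algebraically closed. Given $R\to Z$ of finite type with $Z$ Noetherian, a $V$-point of $Z$ **lifts** if it comes from $R$ after enlarging $V$. The map is universally submersive if and only if all such points lift [Rydh10, §2].

Let $\mathfrak p$ be a prime of $V$ with residue field $\kappa$. A $V_{\mathfrak p}$-point and a $V/\mathfrak p$-point of an Artin $n$-stack which agree over $\kappa$ glue to a $V$-point. Indeed, lift the second to a smooth affine atlas, lift the first compatibly by Hensel's lemma, and use $V=V_{\mathfrak p}\times_\kappa V/\mathfrak p$. For algebraic spaces the gluing is unique.

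The hypothesis of the next proposition is the excision condition that appears in [BhattMathew21].

**2.4 Proposition.** *Let $f:R\to Z$ be of finite type, with $Z$ a Noetherian algebraic space. Suppose that a $V$-point of $Z$ lifts whenever its restrictions to $V_{\mathfrak p}$ and $V/\mathfrak p$ lift, for some $\mathfrak p$. Then $f$ factors as $R\to E\to Z$, where $R\to E$ is universally submersive and schematically dominant, and $E\to Z$ is a monomorphism of finite type.*

*Proof.* We may assume that $R$ is a scheme. Let $Z_z$ be the strict localization at a geometric point $z$ in the image of $f$, and put $R_z=R\times_ZZ_z$. Let $R_i$ be the irreducible components of $R_z$ meeting the closed fiber. Let $F_i$ be the reduced closure of $f(R_i)$, and put $F=\bigcup F_i$.

*Every $V$-point of $F$ lifts.* By flattening [RaynaudGruson71, I.5.2.2], there is a blowup $\tilde F_i\to F_i$ over which the strict transform of $f^{-1}(F_i)$ is flat. Let $U\subset\tilde F_i$ be its open image. A dominant $V$-point of $F_i$ lifts exactly when its center on $\tilde F_i$ lies in $U$. By the choice of $R_i$, the set $U$ meets the closed fiber of $\tilde F_i$.

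Suppose $u\in U$ lies in that fiber and specializes to $u'$. Choose a dominant $V$-point centered at $u'$, with $V_{\mathfrak p}$ centered at $u$. It lifts over $V_{\mathfrak p}$. It also lifts over $V/\mathfrak p$, which maps to the closed point of $Z_z$. So it lifts, and $u'\in U$. Thus $U$ is open and closed in the closed fiber. That fiber is connected, because $\tilde F_i$ is connected and proper over a henselian local scheme. Hence $U=\tilde F_i$, which proves the claim.

It follows that $F$ is exactly the image of the set of points of $R_z$ which specialize into the closed fiber.

*The closed set $f^{-1}(F)$ is open.* Suppose $r'$ specializes to $r\in f^{-1}(F)$. Choose a $V$-point of $Z_z$ such that $V_{\mathfrak p}$ realizes this specialization and $V/\mathfrak p$ specializes $f(r)$ to the closed point. Both parts lift, so $V$ lifts, and $f(r')\in F$.

Give $F$ the scheme structure of the schematic image of the open subscheme $f^{-1}(F)$. Spreading out, together with the blowups and flat covers, gives an affine étale neighborhood $Z'$ of $z$ and a closed subscheme $E'\subset Z'$ with these properties: the set $f^{-1}(E')$ is open, its schematic image is $E'$, and its map to $E'$ is universally submersive.

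These properties show that the germ of $E'$ at any of its geometric points is the scheme $F$ constructed there. So two such subschemes $E',E''$ agree on $Z'\times_ZZ''$ near every point of their intersection. Therefore $E'\times_ZE''$ is étale over both factors. Take finitely many $E'$ whose preimages cover $R$. The quotient of their disjoint union by this étale equivalence relation is the required $E$. ∎

**2.5 Proposition.** *An open pre-equivalence relation with universally closed stabilizer has an orbit relation $E$ for which $R\to E$ is universally submersive.*

*Proof.* We check the hypothesis of (2.4) for $j$. Let $a,b\in X(V)$, and suppose there are arrows $r_1:a\to b$ over $V_{\mathfrak p}$ and $r_0:a\to b$ over $V/\mathfrak p$.

Since $t$ is universally open, $r_0|_\kappa$ extends to an arrow $\rho:a'\to b$ over $V_{\mathfrak p}$, where $a'|_\kappa=a|_\kappa$. By symmetry and transitivity there is an arrow $\sigma:a'\to a$ over $V_{\mathfrak p}$. Now $\sigma|_\kappa$ is in the stabilizer, which is universally closed. So it extends to an arrow $\sigma_0:a\to a$ over $V/\mathfrak p$.

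Glue $a'$ and $a|_{V/\mathfrak p}$ to $\tilde a\in X(V)$. Then $\rho,r_0$ glue to an arrow $\tilde a\to b$, and $\sigma,\sigma_0$ glue to an arrow $\tilde a\to a$. Hence $(b,a)$ lifts.

Let $E$ be given by (2.4). The set $E(V)$ consists of the pairs that lift, so it is an equivalence relation. A map from a reduced scheme $T$ to $X\times X$ factors through $E$ as soon as all its $V$-points do, for then $E_T\to T$ is a proper surjective monomorphism. Thus $E$ is an orbit relation. ∎

## §3 Finite Relations

A **finite diagram** is a pair of finite homomorphisms $s,t:A\to D$ of finitely generated $\Lambda$-algebras such that the equivalence relation generated on the geometric points of $W=\operatorname{Spec}A$ has classes of bounded size. An **orbit** is the image in $|W|$ of a class.

For an orbit $o$, let $A_o$ and $D_o$ be the products of the complete local rings at the points of $o$ and of $s^{-1}(o)=t^{-1}(o)$. Let $K_o$ be the product of the residue fields of $A_o$. Put $\delta=t-s$.

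**3.1 Proposition.** *Suppose that, for every orbit $o$ of characteristic zero and every $n$, the ring $K_o$ is integral over the image of*
$$\{f\in A_o:\ \delta f\in \operatorname{rad}(D_o)^n\}.$$
*Then $A$ is finite over $C=\ker\delta$.*

The induction is modeled on the plan in [Kollár12, §4], and the polynomial $\Phi$ below on [KeelMori97, §5].

*Proof.* **Step 1: generic invariants.** Choose a minimal prime among those in the image of $W\to L$, and a point above it of maximal transcendence degree. Its orbit $o$ consists of generic points of $W$. So $A_o$ and $D_o$ are Artinian localizations of $A$ and $D$.

Let $a_1,\dots,a_m$ generate $A$. For a geometric point $\xi$ over $o$, put
$$\Phi_\xi=\prod_{\xi'\sim\xi}\Big(u_0-\sum_i a_i(\xi')u_i\Big).$$
By Galois theory these are the values of a polynomial $\Phi\in K_o[u]$, after raising to a $p$-power in characteristic $p$. The coefficients of $\Phi$ are constant on classes. They are integral over $A$, because $s,t$ are finite.

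We lift the coefficients to the equalizer $C_o$ of $A_o\rightrightarrows D_o$. In characteristic $p$, a high $p$-power of any lift lies in $C_o$, since $p$ is nilpotent; we replace $\Phi$ by that power. In characteristic zero, $C_o$ is local and $K_o$ is integral over its residue field, by hypothesis. Each coefficient is thus a root of a separable polynomial over that field. Lift the polynomial to $C_o$, and lift the root to $A_o$ by Hensel's lemma. Uniqueness of such lifts in $D_o$ shows that the root lies in $C_o$.

Let $A'\subset A_o$ and $D'\subset D_o$ be generated over the images of $A$ and $D$ by the lifted coefficients. They are finite over $A$ and $D$. Let $B$ be the equalizer of $A'\rightrightarrows D'$. Each $a_i$ is integral over the algebra generated by the lifted coefficients. Hence $B$ is finitely generated, and $A',D'$ are finite over $B$.

*Claim. Geometric points of $\operatorname{Spec}A'$ with the same image in $\operatorname{Spec}B$ have equivalent images in $W$.*

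Indeed, any geometric point $\xi$ is a specialization, along a valuation ring, of a point $\eta$ over $o$. Since $s,t$ are finite, each point equivalent to $\eta$ specializes to a point of $W$ equivalent to $\xi$. So the linear factors of $\Phi$ at $\xi$ correspond to points equivalent to $\xi$, and $\xi$ itself is among them. This proves the claim.

**Step 2: a smaller diagram.** Take the supports of the kernel and cokernel of $A\to A'$, and the image in $W$ of the support of $\ker(D\to D')$. The saturation $Z$ of their union is closed and misses $o$. Let $I$ be its ideal.

By Artin–Rees, the maps $I^n\to A'$ and $(sI+tI)^nD\to D'$ are injective for some $n\ge1$. Choose $c$ with $I^cA'\subset\operatorname{im}A$. Put $J'=I^{n+c}A'$, let $J$ be its preimage in $I^n$, and put $\bar D=D/(sJ+tJ)D$. Then
$$A=A'\times_{A'/J'}A/J,\qquad D\hookrightarrow D'\times\bar D. \tag{3.1.1}$$
With $J_B=B\cap J'$, define
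$$A_1=B/J_B\times A/J,\qquad D_1=A'/J'\times\bar D,$$
$$s_1(b,a)=(b,sa),\qquad t_1(b,a)=(a,ta).$$
By the claim, the classes of this diagram are the classes in $Z$, each enlarged by boundedly many points of $\operatorname{Spec}B/J_B$. So it is a finite diagram.

Let $C_1$ be its ring of invariants. By (3.1.1), $C\to C_1$ is surjective with kernel $J_B$. If $A_1$ is integral over $C_1$, then $B$ and $A/J$ are integral over $C$. So is $A\subset A'\times A/J$, and then $A$ is finite over $C$.

**Step 3: the hypothesis is inherited.** Let $o_1\subset Z$ be an orbit of characteristic zero. By the claim, its preimage in $\operatorname{Spec}A'$ is the full preimage of a finite subset of $\operatorname{Spec}B$. Complete along these sets, and let $\mathfrak m$ be the radical of $\hat B$.

By flatness, $\delta:\hat A'\to\hat D'$ is a map of finite $\hat B$-modules with kernel $\hat B$. Artin–Rees gives
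$$\delta^{-1}(\mathfrak m^N\hat D')\subset\hat B+\mathfrak m^n\hat A'\qquad(N\gg n).$$
So if $f\in A_{o_1}$ is invariant to sufficiently high order, it agrees modulo $\mathfrak m^n\hat A'$ with some $b\in\hat B$. The pair $(b,f)$ is then invariant to order $n$ for the new diagram. It has the same residues on $o_1$ as $f$. The other residue fields in the new orbit embed in finite extensions of those of $o_1$, compatibly with these residues. Hence the new diagram satisfies the hypothesis.

Now iterate. At each stage the new affine scheme contains a closed subscheme of the original $W$ meeting every orbit. At the next stage this subscheme is cut down, and loses the points of the chosen orbit. Since $W$ is Noetherian we reach the empty diagram, and Step 2 finishes the proof. ∎

## §4 Slices and Charts

In §§4–6, $R$ is an open relation, which we may take to be a scheme, $E$ is an orbit relation of $R$, and $\sim$ is equivalence under $E$. For $W\to X$ put $N_W=W\times_{X,t}E$, and map it to $X$ by $s$. Its points in a reduced scheme are the pairs $(w,x)$ with $w\sim x$.

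**4.1 Definition.** A **slice** is an affine scheme $W\to X$ of finite type such that $N_W\to X$ is finite and surjective. It is **faithful** if $W\times_{X,t}R\to X$ is surjective as a map of fppf sheaves.

A **chart** is a separated étale map $X'\to X$ of finite type, together with an open subspace $E'\subset E|_{X'}$ which is an equivalence relation on geometric points, such that each $E'$-class maps bijectively onto an $E$-class.

For a chart, the maps $E'\to E\times_{s,X}X'$ and $E'\to E\times_{t,X}X'$ are étale and bijective on geometric points, hence isomorphisms. So $R'=R\times_EE'$ is an open relation with orbit relation $E'$. It is flat, or a pre-equivalence relation, if $R$ is, and likewise over $\mathbb Q$. Condition (A) passes to $E'$, since the preimage of a class is a finite union of classes.

**4.2 Proposition.** *Every closed point $x\in X$ lies in the image of a chart which has a slice. If $R$ is a flat pre-equivalence relation, the slice can be taken faithful.*

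**4.3 Lemma.** *There is an affine scheme $W_0\to X$ of finite type, with a point $u$ equivalent to $x$, such that $N_{W_0}\to X$ is quasi-finite and universally open. If $R$ is flat, we may also require that $W_0\times_{X,t}R\to X$ be flat at some point above $u$.*

*Proof.* Let $U\to X$ be an affine étale neighborhood of $x$. For $W\subset U$ locally closed, the fibers of $N_W\to X$ over equivalent geometric points have the same reduction. So the fiber dimension at $(w,y)$ depends only on $w$. Restricting to the diagonal shows that it is upper semicontinuous in $w$. In particular, if it is zero at $u$, then $N_W\to X$ becomes quasi-finite after shrinking $W$ around $u$.

To prove universal openness, it suffices to take a discrete valuation ring $V$ over $X$ and show that every point $n$ in the closed fiber of $(N_{W_0})_V$ has a generization in the generic fiber.

*The general case.* Let $u\in U$ be a closed point over $x$, and let $d$ be the fiber dimension of $N_U\to X$ at $(u,u)$. Shrink $U$ so that all fiber dimensions are at most $d$. Let $U_d\subset U$ be the closed set where the dimension equals $d$. By prime avoidance, choose $g_1,\dots,g_d\in\mathfrak m_u$ whose zero set meets the fiber with $(u,u)$ as an isolated point. Let $W_0$ be a small affine neighborhood of $u$ in $U_d\cap\{g=0\}$.

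The point $n$ is a closed point on a $d$-dimensional component of the closed fiber of $(N_U)_V$. Since $(N_U)_V\to\operatorname{Spec}V$ is open, this component lies in an irreducible component $G$ dominating $\operatorname{Spec}V$. The generic fiber of $G$ has dimension $d$, so it lies over $U_d$. Also $\dim\mathcal O_{G,n}=d+1$. Hence $G\cap\{g=0\}$ has positive dimension at $n$, while $n$ is isolated in its closed fiber. This gives the required generization.

*The flat case.* Let $F$ be the fiber of $U\times_{X,t}R\to X$ at a closed point of $U$ above $x$, and let $\ell\in L$ be the image of $x$. Shrink $U$, possibly losing that point, so that the image of $F$ is an irreducible closed subset $G\subset U_\ell$, and so that some $g:U\to\mathbb A^d_L$ is quasi-finite and dominant on $G$.

By generic flatness, $F\to\mathbb A^d_\ell$ is flat over some closed point $a$ of its image. Lift a regular system of parameters at $a$ to functions $h_1,\dots,h_d$ near $a$ on $\mathbb A^d_L$. Let $r\in F$ lie over $a$, put $u=t(r)$, and define $W_0$ near $u$ by $h\circ g=0$. These equations form a regular sequence on $F$ at $r$. So $W_0\times_{X,t}R\to X$ is flat at $r$, by the local criterion. Also $u$ is isolated in $W_0\cap G$. Shrink $W_0$ so that $N_{W_0}\to X$ is quasi-finite and every point of $W_0$ lies under the flat locus.

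Let $n=(w,y)$, and choose an arrow $y'\to w$ in the flat locus. As $y'\sim y$ and $E$ is open, the given $V$-point of $X$ is equivalent to one centered at $y'$. By flatness, that one is equivalent to a $V$-point of $W_0$ centered at $w$. Transitivity gives the required generization. ∎

The next construction is an étale version of the Hilbert scheme argument in [KeelMori97, §4].

*Proof of (4.2).* Write $p:N\to X$ for $N_{W_0}\to X$; it is quasi-finite and separated. Let $H$ be the étale sheaf on $X$ of open and closed subspaces of $N$ which are finite over the base. This is the constructible sheaf $p_!(\mathbb Z/2)$. So $H$ is an étale $X$-space of finite type, and its formation commutes with base change. Its geometric points are the pairs $(y,\Sigma)$, where $\Sigma$ is a set of points of $W_0$ equivalent to $y$.

The locus where two sections of $H$ differ is the image of their symmetric difference. It is closed by finiteness and open by (4.3). Hence $H\to X$ is separated.

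Over $E_{\rm red}$, the spaces $s^*N$ and $t^*N$ have the same reduction. This gives an isomorphism $s^*H\simeq t^*H$ over $E$. Its graph $E_H$ makes $H$ a chart, in which $(y,\Sigma)\sim(y',\Sigma')$ exactly when $y\sim y'$ and $\Sigma=\Sigma'$.

Let $W_1\subset W_0\times_XH$ be the open and closed subscheme of pairs $(w,\Sigma)$ with $w\in\Sigma$. It is a separated scheme. The space $W_1\times_{H,t}E_H$ is the universal subspace of $N\times_XH$, so it is finite and universally open over $H$. Thus the projections of $P=E_H|_{W_1}$ are finite and universally open. The point $w_1=(u,\{u\})$ is alone in its $P$-class.

Take an affine neighborhood $U$ of $w_1$ in $W_1$. Let $W\subset U$ be the open set of points whose whole $P$-class lies in $U$. It contains $w_1$, and we claim that it is affine (compare [KeelMori97, 4.8]).

Let $k$ bound the size of the classes. In the $k$-fold fiber power of $s:P\to W_1$, the tuples which exhaust their fiber form a closed subset $M$, because $s$ is universally open. With its reduced structure, $M$ is finite and surjective over $W_1$. The preimage of $W$ in $M$ is the intersection of the affine open sets $(t\circ\mathrm{pr}_i)^{-1}(U)$. It is affine, and so $W$ is affine by Chevalley's theorem.

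Let $X'\subset H$ be the saturation of $W$, an open set. It is a chart with slice $W$, and its image contains $x$.

Suppose finally that $R$ is a flat pre-equivalence relation. Choose $U$ so small that every point of $W$ lies under the flat locus $R^\circ$ of $W\times_{X',t}R'\to X'$. Then $R^\circ\times_{X',t}R'\to X'$ is flat and surjective. By transitivity it lifts, fppf locally, to $W\times_{X',t}R'$. So $W$ is faithful. ∎

## §5 Quotients in the Presence of a Slice

**5.1 Proposition.** *Suppose that $E$ satisfies* (A) *and that $W$ is a slice. Put $C=\mathcal O(X)^E$ and $Y=\operatorname{Spec}C$. Assume one of the following:*

*(a) $R$ is a pre-equivalence relation and $W$ is faithful;*

*(b) $E_{\mathbb Q}$ has a strong quotient of finite type over $L_{\mathbb Q}$.*

*Then $W\to Y$ is finite and surjective, and $X\to Y$ is a strong quotient of $E$. In case (a), or if $X$ is reduced, $Y$ is of finite type.*

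Put $P=E|_W$. Its projections are finite.

**5.2 Lemma.** *If $\mathcal O(W)$ is integral over $C$, then $W\to Y$ is finite and surjective, and $X\to Y$ is a strong quotient of $E$. This does not require $E$ to be open.*

*Proof.* Since $W$ meets every class, the kernel of $C\to\mathcal O(W)$ consists of nilpotents. So $W\to Y$ is finite and surjective, and $X\to Y$ is universally submersive. Taking invariants commutes with flat base change, which gives the condition on $\mathcal O_Y$.

Suppose two classes lie over one geometric point of $Y$. Pass to the strict localization there. Then $W$ and $P$ are disjoint unions of local schemes, so $W$ splits into two nonempty invariant open and closed parts. Their saturations partition $X$, and are closed because $N_W\to X$ is finite. This gives a nontrivial idempotent in the local ring $C$, a contradiction.

Thus $P\to W\times_YW$ is a surjective closed immersion. Any two $V$-points of $X$ with the same image in $Y$ are equivalent to $V$-points of $W$, and so to each other. Hence $E\to X\times_YX$ is universally submersive. ∎

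The following facts about powers go back to [Kollár97, §8] and [Witaszek22].

**5.3 Lemma.** *Let $B$ be a Noetherian ring, $b\in B$, and $n$ a sufficiently divisible integer.*

1. *If $\nu\in B$ is nilpotent and torsion, then $(b+\nu)^n=b^n$. If $\nu\in B_{\mathbb Q}$ is nilpotent, then $(b+\nu)^n-b^n$ comes from a nilpotent of $B$.*
2. *Let $A\to B$ be a finite universal homeomorphism of Noetherian rings with $A_{\mathbb Q}=B_{\mathbb Q}$. Then $b^n$ lies in the image of $A$.*
3. *Let $C_0\to B_{\mathbb Q}$ be a finite universal homeomorphism of $\mathbb Q$-algebras. Then $B$ is integral over the preimage $B'$ of the image of $C_0$.*

*Proof.* (1) For fixed $i\ge1$, the coefficient $\binom ni$ becomes divisible by any given integer.

(2) We may assume $A\subset B$. Put $A_m=A[b^{m!}]$. The supports of $A_m/A$ decrease, so they stabilize. If the stable support is nonempty, localize at one of its generic points, which has characteristic $p>0$. Modulo the conductor, $A_m$ is then Artinian local, with residue field purely inseparable over that of $A$. By (1), a further power of $b$ lies in $A$. This is a contradiction.

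(3) We use Noetherian induction on quotients of $B$. If $B$ is not reduced, the assertion holds for $B_{\rm red}$, and by (1) each element of $(B_{\rm red})'$ has a power which lifts to $B'$.

If $B$ is reduced we may assume $B_{\mathbb Q}\ne0$. Then $B_{\mathbb Q}$ is finite and birational over the image of $C_0$. The preimage $J\subset B$ of the conductor is a nonzero ideal contained in $B'$, and $(B/J)'=B'/J$. Apply the induction hypothesis to $B/J$. ∎

*Proof of (5.1).* Apply (A) to the infinitesimal neighborhoods of the orbits in $W$. It gives the hypothesis of (3.1) for $P$. So $\mathcal O(W)$ is finite over $B=\mathcal O(W)^P$. The algebra $B$ is finitely generated by the Artin–Tate lemma. By (5.2) applied to $P$, the geometric points of $\operatorname{Spec}B$ are the classes.

In case (a), the map of sheaves $W/(R|_W)\to X/R$ is an isomorphism. So $C=\mathcal O(W)^{R|_W}\supset B$, and (5.2) applies.

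In case (b), let $Y_0$ be the given quotient. The map $W_{\mathbb Q}\to Y_0$ is separated, quasi-finite and surjective. It is universally closed, because its pullback to $X_{\mathbb Q}$ has the same reduction as $(N_W)_{\mathbb Q}$. So it is finite, and $Y_0=\operatorname{Spec}C_0$ is affine by Chevalley's theorem [Stacks, 07VT]. The map $C_0\to B_{\mathbb Q}$ is finite and bijective on geometric points. By (5.2) and (5.3.3), it is enough to show that $b\in B$ is integral over $C$ whenever its image in $B_{\mathbb Q}$ comes from some $c\in C_0$.

Let $X^\flat$ be the reduced image of $N_W$ in $X\times\operatorname{Spec}B$. Then $X^\flat\to X$ is a finite universal homeomorphism, and $b=c$ on $X^\flat_{\mathbb Q}$. Consider
$$\mathcal A=\mathcal O_X[(b,c)]\subset\mathcal O_{X^\flat}\times\mathcal O_{X_{\mathbb Q}}.$$
Its projection to the first factor has nilpotent kernel. So $\operatorname{Spec}\mathcal A\to X$ is a finite universal homeomorphism, and it is an isomorphism over $\mathbb Q$.

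By (5.3.2), a power of $(b,c)$ comes étale locally from $\mathcal O_X$. The local choices differ by nilpotent torsion functions. By (5.3.1), their powers glue to some $f\in\mathcal O(X)$. The function $t^*f-s^*f$ on $E$ is also nilpotent and torsion, so a power of $f$ lies in $C$. On $W$ it agrees with a power of $b$ modulo nilpotents. Thus $b$ is integral over $C$.

In case (a), or if $X$ is reduced, $C\to\mathcal O(W)$ is injective. Then $C$ is finitely generated by Artin–Tate. ∎

## §6 Gluing, and the Proof of Theorem 1.3

**6.1 Lemma.** *Suppose $X$ is covered by charts satisfying the conclusion of (5.1). Then $E$ has a strong quotient, which the quotients of the charts cover étale locally.*

*Proof.* Let $X'\to X$ be a finite disjoint union of such charts, surjective onto $X$, with quotient $Y'$.

First let $X''$ be any chart over $X'$. The isomorphisms $s^*X''\simeq E''\simeq t^*X''$ extend uniquely from $E'$ to its thickening $X'\times_{Y'}X'$. They form a descent datum, since the cocycle condition can be checked on geometric points. Étale spaces satisfy effective descent along finite surjections [SGA4, VIII.9.4], hence along any map through which a finite surjection factors. So $X''=X'\times_{Y'}Y''$ for an étale map $Y''\to Y'$, which is separated and of finite type. By base change, $Y''$ is a strong quotient of $E''$.

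Apply this to $X''=X'\times_XX'$ and $E''=E'\times_EE'$, using either projection. By (2.1) the two quotients agree, and we get étale maps $Y''\rightrightarrows Y'$. The quotient of $X'\times_XX'\times_XX'$ is $Y''\times_{Y'}Y''$, so by (2.1) the groupoid structure of $X''\rightrightarrows X'$ descends.

By the definition of $E''$, the map $Y''\to Y'\times Y'$ is injective on geometric points. It is unramified, so it is a monomorphism. Put $Y=Y'/Y''$. Since $(X'',X')\to(Y'',Y')$ is cartesian, we get $X\to Y$ with $X\times_YY'=X'$. This map is $E$-invariant because $E'\to E$ is an étale cover, and $E\times_YY'=E'$. Being a strong quotient is étale local on $Y$. ∎

**6.2 Lemma.** *Let $Y$ be a geometric quotient of any open relation $R$, and let $E$ be the schematic image of $R$ in $X\times_YX$. Then $E$ is an orbit relation satisfying* (A), *and $Y$ is its strong quotient.*

*Proof.* The map $E\to X\times_YX$ is a surjective closed immersion, so only (A) needs proof. We may assume that $T$ maps to a single point $y\in Y$. Since $Y$ is quasi-separated, $y$ has an affine étale neighborhood $(Y_1,y_1)$ with trivial residue extension. The map $T\to Y$ lifts uniquely to $Y_1$ through $y_1$, and by uniqueness the lift is $E|_T$-invariant. The finiteness assumption on $T$ forces its residue fields to be algebraic over $\kappa(y_1)$. So $\mathcal O(T)$ is integral over $\mathcal O_{Y_1,y_1}$. ∎

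*Proof of (1.3).* By (2.1), (2.2) and (6.2), it remains to show that an orbit relation $E$ satisfying (A) has a strong quotient.

If $R$ is a flat pre-equivalence relation, this follows from (4.2), (5.1.a) and (6.1), and the quotient is of finite type.

In general, cover $X$ by charts $X'$ with slices. The case just proved, over the base $L_{\mathbb Q}$, gives each $E'_{\mathbb Q}$ a strong quotient of finite type. Now apply (5.1.b) and (6.1). The quotient is of finite type if $X$ is reduced. ∎

*Proof of (1.4).* If the image of $j$ is closed, its schematic image is an orbit relation $E$, and (A) is empty. The strong quotient of $E$ is separated by (2.1). Conversely, if $Y$ is a separated geometric quotient, the image of $j$ is the closed set $X\times_YX$. ∎

## §7 Barycenters

**7.1 Proposition.** *Let $X$ be defined over $\mathbb Q$, and let $R$ be a flat pre-equivalence relation with universally closed stabilizer. Let $E$ be an orbit relation with $R\to E$ universally submersive. Then $E$ satisfies* (A).

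Call a closed subspace $Z$ **invariant** if $s^{-1}Z=t^{-1}Z$ scheme-theoretically.

**7.2 Lemma.** *For any flat pre-equivalence relation and any quasi-compact map $T_0\to X$, the schematic image $Z$ of $t:R\times_{s,X}T_0\to X$ is the smallest invariant closed subspace through which $T_0$ factors.*

*Proof.* Reflexivity shows that $T_0$ factors through $Z$. By flat base change, $s^{-1}Z$ is the schematic image of $R\times_{s,t}(R\times_{s,X}T_0)$ in $R$. By transitivity this map factors through $t^{-1}Z$. So $s^{-1}Z\subset t^{-1}Z$, and symmetry gives equality. Minimality is clear. ∎

Let $T\to X$ be as in (A). Splitting $T$ by invariant idempotents, we may assume that all its points are equivalent. Put $T_0=T_{\rm red}$, and let $Z$ be as in (7.2). To **shrink** means to remove from $X$ a saturated closed subset of $Z$ which misses $T$. This preserves all hypotheses.

An invariant closed subspace of $Z$ either equals $Z$ or misses $T$. Applying this to Fitting ideals gives:

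> (7.2.1) A coherent sheaf $\mathcal M$ on $Z$ with $s^*\mathcal M\simeq t^*\mathcal M$ becomes locally free of constant rank after shrinking.

An **equivariant affine bundle** is a torsor $\mathbf A\to Z$ under a vector bundle, with an affine isomorphism $\varphi:s^*\mathbf A\to t^*\mathbf A$ over $R|_Z$, such that the resulting flat relation $s^*\mathbf A\rightrightarrows\mathbf A$ is a pre-equivalence relation.

**7.3 Lemma.** *Let $\mathbf A$ be an equivariant affine bundle. Choose a lift $T_0\to\mathbf A$, and let $Z'\subset\mathbf A$ be the subspace given by (7.2). After shrinking, $Z'\to Z$ is finite locally free of positive rank, and its barycenter is a $\varphi$-invariant section of $\mathbf A$.*

*Proof.* Let $\xi$ be a geometric point of $Z$, with stabilizer $S_\xi$, and let $v\in\mathbf A_\xi$. The points of $\mathbf A_\xi$ equivalent to $v$ form the image of the morphism
$$S_\xi\to\mathbf A_\xi,\qquad r\mapsto\varphi_r(v).$$
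This image is finite. Indeed, a function $g$ on $S_\xi$ takes finitely many values, because the closed set $\{gu=1\}\subset S_\xi\times\mathbb A^1$ has closed image in $\mathbb A^1$, and that image misses $0$.

Only finitely many geometric points of $T_0$ are equivalent to $\xi$. So the saturation of $T_0$ in $\mathbf A$ meets every geometric fiber in a finite set. Schematic images commute with localization, so $Z'$ is finite over a neighborhood of a generic point of $Z$.

The largest open subset of $Z$ over which $Z'$ is finite is saturated, by flat descent. It is nonempty, and the saturation of $T$ is dense in $Z$, so it contains $T$. After shrinking, $Z'$ is therefore finite over $Z$. By (7.2.1) we may take it locally free of rank $d\geq1$.

In local affine coordinates $z_i$, its barycenter is $\big(\tfrac1d\operatorname{Tr}_{Z'/Z}z_i\big)_i$. This construction commutes with base change and affine isomorphisms. Since $\varphi(s^*Z')=t^*Z'$, the barycenter is invariant. ∎

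Let $I$ be the ideal of $Z$, and let $Z_n$ be defined by $I^n$. Each $Z_n$ is invariant.

**7.4 Lemma.** *Suppose $\alpha\in\mathcal O(T_0)$ takes equal values on equivalent geometric points. For every $n\ge1$, after shrinking, $\alpha$ extends to an $R|_{Z_n}$-invariant function on $Z_n$.*

*Proof.* For $n=1$, apply (7.3) to $Z\times\mathbb A^1$, with $\varphi$ the identity and the lift given by $\alpha$. The generic geometric fibers of $Z'\to Z$ are single points. Since $Z'$ is finite and flat over $Z$, all geometric fibers are single points. So the barycenter restricts to $\alpha$.

Suppose $f$ is an invariant extension to $Z_n$. By flatness, the pullbacks of $I^n/I^{n+1}$ by $s$ and $t$ both equal $I^n\mathcal O_R/I^{n+1}\mathcal O_R$. By (7.2.1) we may assume that $I^n/I^{n+1}$ is locally free. Let $\mathbf A$ be the torsor under this sheaf of local extensions of $f$ to $Z_{n+1}$.

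For any flat map $p$ to $X$, the pullback $p^*\mathbf A$ is the torsor of extensions of $p^*f$ to $p^{-1}Z_{n+1}$. As $s^*f=t^*f$ and $s^{-1}Z_{n+1}=t^{-1}Z_{n+1}$, this gives a tautological isomorphism $\varphi:s^*\mathbf A\to t^*\mathbf A$.

If $r:U\to R$ is any map with $sr$ and $tr$ flat, then $r^*\varphi$ is again the tautological isomorphism, whether or not $r$ is flat. Reflexivity, symmetry and transitivity of $R$ are witnessed by such maps, defined on fppf covers of $X$, of $R$ and of $R\times_{s,t}R$. So the same maps witness them for the relation on $\mathbf A$. Thus $\mathbf A$ is equivariant, and (7.3) gives an invariant extension to $Z_{n+1}$. ∎

We still have to pass from $R$-invariance to $E$-invariance.

**7.5 Lemma.** *Let $O$ be the completed strict local ring of $E$ at a geometric point, and put $\hat R=R\times_E\operatorname{Spec}O$. If $h\in O$ vanishes on a neighborhood of the closed fiber of $\hat R$, then $h=0$.*

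*Proof.* By transitivity, $R_2=R\times_{s,t}R$ maps to $E$, and does so fppf locally through $R$. Hence $h$ vanishes near the closed fiber of $\hat R_2=R_2\times_E\operatorname{Spec}O$.

Consider pairs $(r',r)\in R\times_{t,t}R$. On some fppf cover $U$ of this space there is an arrow $\sigma:s(r)\to s(r')$. We obtain two maps over $E$: the flat map $r:U\to R$, and the map $(r',\sigma):U\to R_2$.

Take any point $\rho$ of $\hat R$. Choose a local map $O\to V$ to a valuation ring whose generic point $\eta$ lies under $\rho$. It gives a pair $(b,a)\in E(V)$, and we regard $\rho$ as an arrow $a_\eta\to b_\eta$. Since $R\to E$ is universally submersive, there is an arrow $r':a\to b$ over $V$.

Choose a point $\tau$ of $\hat U=U\times_E\operatorname{Spec}O$ above $(r'_\eta,\rho)$. Then $\sigma(\tau)$ lies in the stabilizer of $a_\eta$, so it extends over $V$. Thus the image of $\tau$ in $\hat R_2$ specializes into the closed fiber. It follows that $h$ vanishes near $\tau$, and by flatness near $\rho$.

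So $h$ vanishes on $\hat R$, which is schematically dominant over $\operatorname{Spec}O$. ∎

*Proof of (7.1).* Symmetric functions show that $\mathcal O(T_0)$ is integral over the ring of functions $\alpha$ as in (7.4). It is therefore enough to lift each $\alpha$ to an $E|_T$-invariant function on $T$.

The scheme $E|_T$ is Artinian. Let $(O,\mathfrak m)$ be the ring of (7.5) at the image of one of its points. Let $\mathfrak a_n\subset O$ be the ideal of functions vanishing on $R\times_E\operatorname{Spec}O/\mathfrak m^n$. By Krull's intersection theorem and (7.5), $\bigcap\mathfrak a_n=0$. Since $O$ is complete, Chevalley's lemma gives $\mathfrak a_n\subset\mathfrak m^m$ for $n\gg m$.

Let $f$ be the extension of $\alpha$ to $Z_n$ given by (7.4). Then $t^*f-s^*f$ defines an element of $\mathfrak a_n/\mathfrak m^n$, so it vanishes modulo $\mathfrak m^m$. Take $m$, and then $n$, large enough for the finitely many points of $E|_T$. Then $T$ maps to $Z_n$, and $f|_T$ is $E|_T$-invariant. ∎

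## §8 Proof of Theorem 1.1

By (2.5) there is an orbit relation $E$ with $R\to E$ universally submersive. It satisfies (A), by (7.1) applied to $R_{\mathbb Q}$. By (1.3) and (2.2), $R$ has a strong quotient $Y$. By (2.1) it is a uniform geometric and uniform categorical quotient, and it is separated if $j$ is universally closed. The finite type assertions were obtained in the proof of (1.3). ∎

*Proof of (1.2).* Choose a smooth atlas $X\to\mathcal X$ of finite type, and put $R=X\times_{\mathcal X}X$. This is a flat pre-equivalence relation, and its stabilizer is a pullback of the inertia. Maps from $\mathcal X$ to an algebraic space are the same as invariant maps from $X$, also after base change. The classes of geometric points of $X$ are the isomorphism classes of geometric points of $\mathcal X$. Now apply (1.1). ∎

## §9 Remarks on the Hypotheses

**9.1 Remark.** Flatness cannot be dropped in characteristic zero. Let $k$ be a field of characteristic zero. Let $J\subset k[x_1,x_2,y_1,y_2]$ be generated by $f(x)-f(y)$ for $f=x_1^2$, $x_1x_2-x_2^2$ and $x_2^3$. Put $g=(x_1y_2-x_2y_1)y_2^3$. Raicu showed that $J+(g)$ defines a non-effective equivalence relation on $\mathbb A^2$ [Raicu10, Example 2.1].

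In particular, $g$ is not congruent modulo $J$ to any difference $h(x)-h(y)$. Transitivity and homogeneity give
$$g(x,w)\equiv\lambda g(x,y)+\mu g(y,w)\pmod{J(x,y)+J(y,w)}$$
with $\lambda,\mu\in k$. Setting $y=w$, and then $y=x$, shows that $\lambda=\mu=1$.

Enlarge $J$ to $J'$ by adding $m(x)-m(y)$ for all monomials $m$ of degree at least $6$. Then $J'$ and $z-z'-g(x,y)$ define an equivalence relation $R$ between points $(x,z)$ and $(y,z')$ of $\mathbb A^3$. Its reduction is the diagonal. So it is open, and its stabilizer is trivial.

Let $F$ be an invariant function on $T=\operatorname{Spec}k(z)[x_1,x_2]/(x_1,x_2)^6$, and put $\phi(z)=F(0,z)$. The terms of degree $5$ in the equation of invariance give
$$F_5(x,z)-F_5(y,z)+\phi'(z)\,g\equiv0\pmod J.$$
Hence $\phi'=0$, so $\phi\in k$. By (6.2), $R$ has no geometric quotient.

**9.2 Remark.** Openness cannot be dropped in any characteristic. Let $\ell$ be a line in $X=\mathbb P^2$, and let $R=X\amalg(\ell\times\ell)$. The stabilizer is finite. But every function on the formal completion along $\ell$ is constant, so there is no geometric quotient.

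Condition (A) is not automatic for flat groupoids. Let $\mathbb G_a$ act on $\operatorname{Spec}k[x,\epsilon]/(\epsilon^2)$ by $x\mapsto x+c\epsilon$, in characteristic zero (compare [Kollár12, §2]). The image of $j$ is closed, but the invariants at the generic point are $k+\epsilon k(x)$.

**9.3 Remark.** If $R$ is not flat and $X$ is not reduced, the quotient in (1.1) need not be of finite type. Over a field of characteristic $p$, take $X=\operatorname{Spec}k[x,\epsilon]/(\epsilon^2)$ and $R=X\amalg(X_{\rm red}\times X_{\rm red})$. The quotient is $\operatorname{Spec}(k+\epsilon k[x])$.

**9.4 Remark.** Over $\operatorname{Spec}\mathbb F_p[z]$, let $\mathcal G=[\alpha_p/\alpha_p]$ be the group stack defined by multiplication by $z$. The Artin $2$-stack $B\mathcal G$ satisfies the hypotheses of (1.2). Its $1$-truncation is not algebraic. Otherwise the image sheaf of $z:\alpha_p\to\alpha_p$ would be a closed subgroup scheme equal to $\alpha_p$ for $z\neq0$ and trivial at $z=0$, which is impossible.
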